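\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The Circular Law for Schur-Hadamard Products]{On the Circular Law for Schur-Hadamard Products of Independent Toeplitz and Hankel Matrices}
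\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n=((x_{i-j}y_{i+j}))_{1\le i,j\le n}$, where $\{x_\alpha\}$ and $\{y_\alpha\}$ are independent i.i.d.\ sequences of real random variables with zero mean and unit variance. Mukherjee proved, under moment assumptions, that $n^{-1/2}M_n$ converges in $*$-distribution to a circular variable, and conjectured that its eigenvalues obey the circular law. We prove the circular law in probability whenever one input law has no atoms and the other has no atom at zero. Under a logarithmic modulus of continuity we obtain almost sure convergence, which settles the conjecture for all laws with bounded densities. No moments beyond the second are needed. For arbitrary input laws, we prove the circular law after a tiny perturbation of a corner of $M_n$ whose size may grow arbitrarily slowly. The unperturbed Rademacher case remains open.
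\end{abstract}

\maketitle

\section{Introduction}

The \emph{empirical spectral measure} (ESM) $\mu_A$ of an $n\times n$ matrix $A$ gives mass $1/n$ to each eigenvalue, counted with multiplicity. Say that random matrices $A_n$ \emph{obey the circular law} if $\mu_{n^{-1/2}A_n}$ converges weakly to the uniform distribution $\mu_{\mathrm{circ}}$ on the unit disk. Matrices with i.i.d.\ entries of zero mean and unit variance do so almost surely \cite{TV}.

Far less is known when the $n^2$ entries are built from $O(n)$ variables. Throughout, $\{x_\alpha\}_{\alpha\in\Z}$ and $\{y_\alpha\}_{\alpha\in\Z}$ are two independent i.i.d.\ sequences of real random variables with zero mean and unit variance, and
\[
M_n=((x_{i-j}\,y_{i+j}))_{1\le i,j\le n}
\]
is the Schur-Hadamard product of the corresponding Toeplitz and Hankel matrices. The symmetric analogue has a semi-circular limit \cite{BM}. Mukherjee \cite{M} showed that, if all moments are finite, then $n^{-1/2}M_n$ converges almost surely in $*$-distribution to a circular variable. He also proposed the following.

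\begin{conj}[{\cite[Conjecture 1.1]{M}}]\label{conj}
$M_n$ obeys the circular law almost surely.
\end{conj}

Convergence in $*$-distribution does not control the eigenvalues, because it does not see the smallest singular values of $n^{-1/2}M_n-z$. These have been controlled for several other dependent models, such as sums of permutation matrices \cite{BCZ} and matrices with decaying correlations \cite{AK}. Recently, Han \cite{H} and Han and Song \cite{HS} treated band matrices and general variance profiles by estimating the whole determinant. Their arguments use independent entries, or independent pairs of entries. In $M_n$, by contrast, two consecutive rows share nearly all their input variables, and a typical variable occupies a submatrix of rank proportional to $n$. To our knowledge, convergence of the ESM of $n^{-1/2}M_n$ was not known for any pair of input laws.

We prove three results, assuming only two moments.
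\begin{enumerate}
\item If one input law has no atoms and the other has no atom at $0$, then $M_n$ obeys the circular law in probability (Theorem~\ref{thm:prob}).
\item If these two conditions hold with a modulus $|\log r|^{-1-\varepsilon}$, the convergence is almost sure (Theorem~\ref{thm:as}). In particular, Conjecture~\ref{conj} is true when one law has a bounded density and the other has a bounded density or is Rademacher.
\item For \emph{all} input laws, the circular law holds after adding noise of size at most $n^{-6}$ to an $m_n\times m_n$ corner, where $m_n\to\infty$ arbitrarily slowly (Theorem~\ref{thm:gen}). The regularisation theorems of \cite{Sn,GWZ} perturb all $n^2$ entries.
\end{enumerate}

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. In particular, we do not cover the unperturbed matrix when both laws have atoms. In that case Theorem~\ref{thm:gen}(b) reduces convergence in probability to a lower bound of the form $e^{-o(n)}$ on the least singular value.
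\end{remark}

The proof expands $\det(1+AA^*)$ as a sum of squared minors, and gradually penalises the minors whose deleted rows and columns lie far from one corner. The penalty gives the anti-diagonals geometrically increasing weights, so that they can be resampled in order. Together with a mixing property of the Toeplitz factor, this shows that the total cost of the penalty is $o(n)$. Only a small corner is then left, and continuity of the input law is used only there.

Several ingredients have precedents. The exponential weights resemble those of Combes and Thomas \cite{CT}. Dominant terms in minor expansions were used for perturbed Toeplitz matrices in \cite{BPZ}, and products of singular values were followed along a growing matrix in \cite{SSS}. Our mixing estimate is a form of quantum expansion \cite{Ha}, and Lemma~\ref{lem:wegner} uses integration by parts for resolvents as in \cite{KKP}.

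Section~\ref{sec:prelim} collects the results that we quote. Sections~\ref{sec:gen}--\ref{sec:corner} treat a Toeplitz-Hankel product with an arbitrary deterministic shift. The three theorems are proved in Sections~\ref{sec:TH}--\ref{sec:laws}.

\section{A short review of some analytic tools}\label{sec:prelim}

We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Also $[N]=\{1,\dots,N\}$, and $\chi_I$ is the projection onto the coordinates in $I$. All projections are orthogonal. Put $U(z)=\int\log|z-\zeta|\,\mu_{\mathrm{circ}}(d\zeta)$.

The first result is the replacement principle \cite[Theorem 2.1]{TV}, with a diagonal comparison matrix whose normalised entries are i.i.d.\ with law $\mu_{\mathrm{circ}}$.

\begin{prop}\label{prop:herm}
Suppose that $n^{-2}\|A_n\|_2^2$ is almost surely bounded, and that for almost every $z\in\C$,
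\[
n^{-1}\log|\det(n^{-1/2}A_n-z)|\to U(z)
\]
in probability (resp.\ almost surely). Then $A_n$ obeys the circular law in probability (resp.\ almost surely).
\end{prop}

Let $\nu_z$ be the distribution of $|c-z|$, where $c$ is a circular variable. Since $c$ has Brown measure $\mu_{\mathrm{circ}}$, we have $\int\log t\,\nu_z(dt)=U(z)$; see \cite[Chapter 11]{MS}.

\begin{prop}\label{prop:sv}
Almost surely, $n^{-2}\|M_n\|_2^2$ is bounded and, for each $z$, the empirical distribution of the singular values of $n^{-1/2}M_n-z$ converges weakly to $\nu_z$.
\end{prop}

\begin{proof}
For bounded inputs this follows from the almost sure $*$-convergence in \cite[Theorems 3.2 and 3.4]{M}. In general, let $\bar x,\bar y$ be the inputs truncated at level $K$, centred and normalised, and let $\bar M_n$ be their matrix. As $(i,j)\mapsto(i-j,i+j)$ is injective,
\[
\|M_n-\bar M_n\|_2^2\le 2\sum_\alpha(x_\alpha-\bar x_\alpha)^2\sum_\beta y_\beta^2+2\sum_\alpha\bar x_\alpha^2\sum_\beta(y_\beta-\bar y_\beta)^2,
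\]
where $|\alpha|<n$ and $2\le\beta\le2n$. By the strong law, $\limsup_n n^{-2}\|M_n-\bar M_n\|_2^2$ tends to $0$ as $K\to\infty$. Now apply the Hoffman-Wielandt inequality for singular values.
\end{proof}

We use two concentration inequalities. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tr}, applied to Hermitian dilations, says the following. If the $\zeta_\alpha\in[-1,1]$ are independent and centred, the $W_\alpha$ are real $N\times N$ matrices, and $v=\max\{\|\sum W_\alpha W_\alpha^T\|,\|\sum W_\alpha^TW_\alpha\|\}$, then
\begin{equation}\label{eq:hoeff}
\Pp\Big(\Big\|\sum\zeta_\alpha W_\alpha\Big\|>u\sqrt v\Big)\le2Ne^{-u^2/8}.
\end{equation}
Talagrand's inequality \cite{Ta} says that a convex $1$-Lipschitz function of independent variables in $[-1,1]$ deviates from its mean by more than $u$ with probability at most $Ce^{-cu^2}$.

Finally, we record an elementary fact.

\begin{lemma}\label{lem:proj}
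Let $V$ project onto the right singular vectors of $X$ with singular values at most $t$. If $V'$ is a projection with $\|XV'\|\le\epsilon t$ and $\epsilon<1$, then there is a projection $V''\le V$ of the same rank as $V'$ with $\|V'-V''\|\le\epsilon$.
\end{lemma}

\begin{proof}
We have $\|(1-V)V'\|\le\epsilon$. Let $V''$ project onto the range of $VV'$. The ranges of $V'$ and $V''$ have the same dimension, and their principal angles have sines at most $\epsilon$.
\end{proof}

\section{Main results}

\subsection{Some general estimates}\label{sec:gen}

\begin{assumption}\label{ass:model}
The sequences $\{a_\alpha\}_{\alpha\in\Z}$ and $\{b_s\}_{s\ge1}$ are independent, and each is i.i.d.\ real with zero mean and unit variance. The complex $n\times n$ matrix $S$ is deterministic, with $\|S\|\le n^3$. We set
\begin{equation}\label{eq:model}
A=S+\sum_{s\ge1}b_sB_s,\qquad (B_s)_{ij}=a_{i-j}\one_{\{i+j-1=s\}}.
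\end{equation}
\end{assumption}

Constants $C,c>0$ depend only on the two laws, and $n$ is always large. Let
\[
\cA=\Big\{\sum_{|\alpha|<n}a_\alpha^2\le4n\Big\}.
\]
Write $A^{(r)}$ for $A$ with its first $r$ rows and columns deleted, reindexed from $1$; it is empty if $r\ge n$. It has the form \eqref{eq:model} with $b_{s+2r}$ in place of $b_s$. Likewise, $A^*$ has this form with $a_{-\alpha}$ in place of $a_\alpha$.

Fix a bounded, compactly supported function $\phi$ with $\E\phi(a_0)=0$ and $\E a_0\phi(a_0)=1$. A multiple of $(t-\E[a_0\mid|a_0|\le K])\one_{\{|t|\le K\}}$ works for large $K$. Let $B_s^\psi$ be $B_s$ with each $a_\alpha$ replaced by $\psi(a_\alpha)$, and put $\Phi_s=B_s^\phi$. Thus $\|\Phi_s\|\le C$.

\begin{lemma}[Mixing]\label{lem:mix}
Fix $N$, a set $\Omega\subset\Z$, a measurable function $\psi$ and $u\ge1$. Let $\sigma^2$ be the largest row or column sum of the $N\times N$ matrix $((\one_\Omega(i+j-1)\psi(a_{i-j})^2))$. With probability at least $1-CN^2e^{-cu^2}$, the following hold for all $N\times N$ matrices $X,Y$:
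\begin{gather}
\Big|\sum_{s\in\Omega}\tr(XB_s^\psi Y\Phi_s^T)-\sum_{i+j-1\in\Omega}(\psi\phi)(a_{i-j})X_{ii}Y_{jj}\Big|\le Cu\sigma\|X\|_2\|Y\|_2,\label{eq:mix1}\\
\Big|\sum_{s\in\Omega}\tr(X(B_s^\psi)^TX\Phi_s^T)\Big|\le Cu\sigma\|X\|_2^2,\label{eq:mix2}\\
\Big|\sum_{i+j-1\in\Omega}(a_{i-j}\phi(a_{i-j})-1)X_{ii}Y_{jj}\Big|\le Cu\sqrt N\|X\|_2\|Y\|_2.\label{eq:mix3}
\end{gather}
\end{lemma}

\begin{proof}
With all matrix indices restricted to $[N]$, the first sum in \eqref{eq:mix1} equals
\[
\sum_d\sum_{i,j}X_{i+d,i}K_d(i,j)Y_{j,j-d},\qquad K_d(i,j)=\one_\Omega(i+j-1)\psi(a_{i-j})\phi(a_{i-j+2d}).
\]
The term $d=0$ is the one subtracted. By Cauchy-Schwarz, it is enough to show that $\|K_d\|\le Cu\sigma$ for $d\ne0$. Split $K_d$ into two parts according to the parity of $\lfloor\alpha/(2|d|)\rfloor$, where $\alpha=i-j$. For each part, condition on the $a_\alpha$ of that parity. The part becomes $\sum_\alpha\phi(a_{\alpha+2d})W_\alpha$, with independent centred coefficients and with $W_\alpha$ supported on one diagonal. So \eqref{eq:hoeff} applies with $v\le\sigma^2$.

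The sum in \eqref{eq:mix2} equals $\sum_d\sum_{j,j'}X_{j+d,j}K_d'(j,j')X_{j'+d,j'}$, where
\[
K'_d(j,j')=\one_\Omega(j+j'+d-1)\psi(a_{d+j'-j})\phi(a_{d+j-j'}).
\]
The diagonal of $K_d'$ has norm at most $C\sigma$. Its two strictly triangular parts are treated as above, by conditioning on $\{a_\alpha\}_{\alpha>d}$ and on $\{a_\alpha\}_{\alpha<d}$ respectively. Finally, \eqref{eq:mix3} follows directly from \eqref{eq:hoeff}.
\end{proof}

The next lemma bounds the number of moderately small singular values.

\begin{lemma}\label{lem:wegner}
On $\cA$, outside an event of probability $Ce^{-c\log^2n}$, we have for all $r\ge0$ and $\eta\ge n^{1/4}$,
\[
\#\{k:\sigma_k(A^{(r)})\le\eta\}\le Cn^{3/4}\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
By a union bound it suffices to treat one $r$ and one dyadic $\eta\in[n^{1/4}/2,2n^{1/2}]$. We write $A$ for $A^{(r)}$ and $\cN(\eta)$ for the count. Choose $K$ so that the law of $b_1$ given $|b_1|\le K$ has variance $v_0>0$. Put $p_0=\Pp(|b_1|\le K)$ and $\Omega=\{s<2n:|b_s|\le K\}$.

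Condition on $a$, on $\Omega$ and on $\{b_s\}_{s\notin\Omega}$. Outside an event of the allowed probability, Lemma~\ref{lem:mix} holds with $\psi(t)=t$, $u=\log n$ and $\sigma^2\le4n$. By \eqref{eq:hoeff}, we may also assume that $((\one_\Omega(i+j-1)-p_0))$ has norm at most $C\sqrt n\log n$. The centred versions $\tilde b_s$ of the remaining variables are i.i.d.\ and bounded.

Set
\[
F=A(A^*A+\eta^2)^{-1},\qquad P=\eta(A^*A+\eta^2)^{-1},\qquad Q=\eta(AA^*+\eta^2)^{-1}.
\]
Each has Hilbert-Schmidt norm at most $\sqrt n/\eta$. Differentiation in $b_s$ gives $\partial_sF=QB_sP-FB_s^TF$. Since $F$ is a block of the resolvent at $\mathrm i\eta$ of the Hermitian dilation of $A$, we also have $|\tr(\partial_s^2F\,\Phi_s^T)|\le C\eta^{-3}\|B_s\|_2^2\le Cn\eta^{-3}$. Taylor's formula in each $\tilde b_s$ therefore yields
\[
\E\tr\Big(F\sum_{s\in\Omega}\tilde b_s\Phi_s^T\Big)=v_0\,\E\sum_{s\in\Omega}\tr\big((QB_sP-FB_s^TF)\Phi_s^T\big)+O(n^2\eta^{-3}).
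\]
The left side is $O(n^{3/2}/\eta)$ by Cauchy-Schwarz. By \eqref{eq:mix1}--\eqref{eq:mix3}, the sum on the right is $p_0\tr Q\tr P+O(n^{3/2}\eta^{-2}\log n)$. As $\tr P=\tr Q\ge\cN(\eta)/(2\eta)$, we get
\[
\E\cN(\eta)^2\le C(n^{3/2}\eta+n^{3/2}\log n+n^2/\eta)\le Cn^{3/2}\eta.
\]

It remains to concentrate. We have $\cN(\eta)\le\eta^{-1}\sum_k(2\eta-\sigma_k)_+\le2\cN(2\eta)$. Up to a constant, the middle sum is the difference of $\sum_k(\sigma_k-2\eta)_+$ and $\sum_k\sigma_k$. Both are convex $2n$-Lipschitz functions of $\tilde b$. By Talagrand's inequality, the middle expression exceeds its mean by at most $Cn\eta^{-1}\log n\le n^{7/8}$, outside an event of the allowed probability.
\end{proof}

\subsection{Weighted minors}\label{sec:minors}

In this subsection and the next, we fix $a\in\cA$ and replace $b_s$ by $b_s\one_{\{|b_s|\le n^2\}}$. This changes $A$ with probability at most $2n^{-3}$. The letter $A$ now denotes any matrix of the form \eqref{eq:model} of size $N\le n$. We use only that the $b_s$ are independent, that $|b_s|\le n^2$, and that for some constant $c_0>0$,
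\begin{equation}\label{eq:c0}
\sup_t\Pp(|b_s-t|\le c_0)\le1-c_0.
\end{equation}

For $\theta\ge0$ let $D_\theta=\mathrm{diag}(e^{\theta(i-1/2)})$ and $A_\theta=D_\theta AD_\theta$. Then $B_s$ enters $A_\theta$ with coefficient $b_se^{\theta s}$. We have $\|B_s\|\le2\sqrt n$ and $\|A\|\le n^4$. Moreover, changing or deleting any of $b_1,\dots,b_s$ changes $A_\theta$ by at most $n^4e^{\theta s}$ in norm.

For an integer $\ell\ge0$ and sets $R,T\subset[N]$ with $|R|=|T|$, define
\[
\cD_\ell(R,T)=\sum_{i\in R\triangle[\ell]}|i-\tfrac12-\ell|+\sum_{j\in T\triangle[\ell]}|j-\tfrac12-\ell|.
\]
A direct computation gives
\begin{equation}\label{eq:D}
\cD_\ell=(|R|-\ell)^2+(\cD_0-|R|^2),\qquad \cD_0\ge|R|^2.
\end{equation}
With the empty minor equal to $1$, the Cauchy-Binet formula shows that
\begin{equation}\label{eq:g}
g_\ell(\theta):=\frac12\log\sum_{R,T}|\det A_{R^c,T^c}|^2e^{-2\theta\cD_\ell(R,T)}
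=\frac12\log\det(A_\theta A_\theta^*+e^{4\theta\ell})-\theta(N^2+\ell^2).
\end{equation}
Let $\langle\cdot\rangle_\ell$ be the average over $(R,T)$ with weights proportional to these summands. Then $g_\ell$ is convex and $g_\ell'=-\langle\cD_\ell\rangle_\ell$. Replace $e^{4\theta\ell}$ by a diagonal matrix and differentiate in its entries. This gives
\[
\langle\one_{\{i\in R\}}\rangle_\ell=(Q_\ell)_{ii},\qquad Q_\ell:=(1+e^{-4\theta\ell}A_\theta A_\theta^*)^{-1}.
\]
The same holds for $T$, with $P_\ell:=(1+e^{-4\theta\ell}A_\theta^*A_\theta)^{-1}$.

Define the \emph{loss} $\Psi(A,\theta)=g_0(0)-g_0(\theta)$. It is zero for the empty matrix, is the same for $A$ and $A^*$, and is concave in $\theta$, with
\begin{equation}\label{eq:dPsi}
\partial_\theta\Psi(A,\theta)=\sum_i(i-\tfrac12)(P_0+Q_0)_{ii}.
\end{equation}

From now on,
\[
\lambda=\log^2n,\qquad\delta=e^{-\lambda^3},\qquad\gamma=10^{-3}.
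\]

\begin{assumption}\label{ass:scale}
The integer $L\le n$ exceeds a sufficiently large constant, and $\theta>0$ is such that $w:=\lceil3\lambda/\theta\rceil\le L^{49/50}$.
\end{assumption}

This assumption is in force in Lemmas~\ref{lem:sea}--\ref{lem:count}, where $o(\cdot)$ refers to $L\to\infty$. The first of them says that, if $A^{(\ell_0)}$ has small loss, then $R$ and $T$ are typically close to $[\ell_0]$.

\begin{lemma}\label{lem:sea}
Let $\ell_0\le\min\{N,3L\}$ and suppose that $\Psi(A^{(\ell_0)},\theta)\le\theta L^{2-2\gamma}$. Then $\langle\cD_\ell\rangle_\ell\le CL^{2-2\gamma}$ whenever $|\ell-\ell_0|\le L^{1-\gamma}$.
\end{lemma}

\begin{proof}
Put $\Delta_\ell=g_\ell(0)-g_\ell(\theta)$, and note that $g_\ell(0)$ does not depend on $\ell$. By convexity, $\theta\langle\cD_\ell\rangle_\ell\le\Delta_\ell$.

The terms of $g_{\ell_0}(\theta)$ with $R,T\supset[\ell_0]$ are exactly the terms defining $g_0(\theta)$ for $A^{(\ell_0)}$. Also $\sigma_{k+2\ell_0}(A)\le\sigma_k(A^{(\ell_0)})$ by interlacing. Hence
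\[
\Delta_{\ell_0}\le\Psi(A^{(\ell_0)},\theta)+2\ell_0\log(1+n^4)\le C\theta L^{2-2\gamma},
\]
where we used $\lambda\le\theta w$. By \eqref{eq:D}, $\cD_\ell\le2\cD_{\ell_0}+2(\ell-\ell_0)^2$. Jensen's inequality now gives
\[
\Delta_\ell\le\Delta_{\ell_0}+\theta\langle\cD_\ell-\cD_{\ell_0}\rangle_{\ell_0}\le2\Delta_{\ell_0}+2\theta(\ell-\ell_0)^2.\qedhere
\]
\end{proof}

\subsection{Resampling the anti-diagonals}\label{sec:resample}

Put $h=\lfloor L^{1-\gamma}/\log^3L\rfloor$ and $\kappa=L^{1/2-3\gamma/4}$. Call $a_\alpha$ \emph{heavy} if $|a_\alpha|>\kappa$. Let $a^\circ_\alpha$ and $B_s^\circ$ be obtained by setting the heavy variables to zero.

\begin{definition}
The sequence $a$ is \emph{$L$-regular} if it and its reversal $\{a_{-\alpha}\}$ satisfy the following.
\begin{enumerate}
\item[(R1)] On each interval of $h$ integers in $[-5L,5L]$, we have $\sum a_\alpha\phi(a_\alpha)\ge h/2$ and $\sum(a_\alpha^\circ)^2\le2h$, and at most $2h/\kappa^2$ variables are heavy.
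\item[(R2)] For each interval $\Omega\subset[2L]$ of $h$ integers and all $X,Y\ge0$ supported on $[2L]^2$,
\[
\sum_{s\in\Omega}\tr(X\Phi_sY\Phi_s^T)\le C\tr X\tr Y+C\sqrt h\log L\,\|X\|_2\|Y\|_2.
\]
\item[(R3)] For all $X,Y$ supported on $[2L]^2$,
\[
\Big|\sum_{s\le4L}\tr(XB_s^\circ Y\Phi_s^T)-\tr X\tr Y\Big|\le C\sqrt L\log L\,\|X\|_2\|Y\|_2.
\]
\end{enumerate}
\end{definition}

A random sequence $a$ is $L$-regular with probability at least $1-Ce^{-c\log^2L}$. Indeed, (R1) follows from Bernstein's inequality, since $h/\kappa^2\ge L^{\gamma/3}$. Properties (R2) and (R3) follow from Lemma~\ref{lem:mix} with $N=2L$ and $u=\log L$. For (R2) take $\psi=\phi$, so that $\sigma^2\le Ch$. For (R3) take $\psi(t)=t\one_{\{|t|\le\kappa\}}$, so that $\psi\phi(t)=t\phi(t)$ and, by (R1), $\sigma^2\le CL$.

In this subsection $a$ is $L$-regular, and probabilities refer to $b$.

\begin{definition}
A vector $v$ is \emph{$\theta$-null} for $A$ if $\|A_\theta v\|\le e^\lambda\|v\|$. The matrix $A$ is \emph{$(\theta,t)$-confined} if every $\theta$-null vector $v$ of $A$ or of $A^*$ satisfies $\|\chi_{(t,\infty)}v\|\le\delta\|v\|$.
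\end{definition}

Let $\nr(X)$ be the number of singular values of $X$ exceeding $n^{-20}$. We call errors of size $O(n^{-10})$ \emph{negligible}. Put $I=[1,0.95L]$ and $J=(1.1L,1.9L]$.

\begin{lemma}\label{lem:rank}
Let $N>L$, and let $\Omega\subset[1.95L,2L]$ be an interval of $h$ integers. Let $V$ be a projection of rank $p$ with $\|(1-\chi_J)V\|\le e^{-\lambda}$. Let $0\le Q\le1$ satisfy $q:=\tr(\chi_I(1-Q))\le CL^{1-2\gamma}$. Then
\[
\sum_{s\in\Omega}\nr(QB_sV)\ge chp.
\]
\end{lemma}

\begin{proof}
Assume $p\ge1$, and put $Z=\chi_I(1-Q)\chi_I$ and $\rho_s=\nr(QB_sV)$. Choose a projection $W_s\le V$ of rank $p-\rho_s$ with $\|QB_sW_s\|\le n^{-20}$. For $s\in\Omega$, the matrix $B_s$ maps the coordinates in $J$ into $I$. Thus $B_sW_s=ZB_sW_s$ up to a negligible error.

Let $H_s$ be the set of rows in which $B_s$ has a heavy entry. Call $s$ \emph{good} if $\tr(\chi_{H_s}Z)\le1/4$. By (R1), $\sum_{s\in\Omega}\tr(\chi_{H_s}Z)\le2qh/\kappa^2=o(h)$, so all but $o(h)$ indices are good. For good $s$ we have $\|\chi_{H_s}Z\|\le1/2$. Since $B_s=B_s^\circ+\chi_{H_s}B_s$, it follows that $\|B_sW_s\|_2\le2\|B_s^\circ V\|_2$ up to a negligible error.

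The matrix $\Phi_s^TB_s$ is diagonal, with entries bounded by $C$. Hence for good $s$, up to negligible errors,
\[
\tr(\Phi_s^TB_sV)\le C\rho_s+|\tr(\Phi_s^TZB_sW_s)|\le C\rho_s+2\|B_s^\circ V\|_2\|Z\Phi_sV\|_2.
\]
For the other $s$, the left side is at most $Cp$. By (R1),
\[
\sum_{s\in\Omega}\tr(\Phi_s^TB_sV)\ge hp/3,\qquad\sum_{s\in\Omega}\|B_s^\circ V\|_2^2\le2hp.
\]
By (R2), applied to $Z$ and $\chi_{[2L]}V\chi_{[2L]}$,
\[
\sum_{s\in\Omega}\|Z\Phi_sV\|_2^2\le Cqp+C\log L\sqrt{hqp}=o(hp).
\]
Summing over $s$ and using Cauchy-Schwarz, we obtain $hp/3\le C\sum_s\rho_s+o(hp)$.
\end{proof}

We can now exclude null vectors that are concentrated on $J$.

\begin{lemma}\label{lem:far}
With probability at least $1-Ce^{-c\log^2L}$, the following holds. If $\Psi(A^{(L)},\theta)\le\theta L^{2-2\gamma}$, then every $\theta$-null unit vector $v$ of $A$ satisfies $\|(1-\chi_J)v\|>2\delta$.
\end{lemma}

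\begin{proof}
The claim is trivial if $N\le L$. Otherwise, condition on $\{b_s\}_{s>2L}$, which determine $A^{(L)}$, and assume the bound on the loss. Put $\ell=L-\lfloor L^{1-\gamma}\rfloor$ and $Q=Q_\ell$, so that $\|QA_\theta\|\le e^{2\theta\ell}$. Each $i\in I\setminus R$ contributes at least $L/40$ to $\cD_\ell$. Lemma~\ref{lem:sea} therefore gives $\tr(\chi_I(1-Q))\le CL^{1-2\gamma}$, for all values of $b_1,\dots,b_{2L}$.

For $0\le k\le k_0:=\lceil\log^2L\rceil$, define
\[
t_k=2L-k(h+2w),\qquad\delta_k=e^{-2\lambda(k+1)},\qquad
X_k=\begin{pmatrix}e^{-\theta t_k}A_\theta\\ \delta_k^{-1}(1-\chi_J)\end{pmatrix}.
\]
Note that $t_k\ge2\ell\ge1.95L$. Let $V_k$ project onto the right singular vectors of $X_k$ with singular values at most $1$, and let $p_k$ be its rank. Since $\|(1-\chi_J)V_k\|\le\delta_k<1$, we have $p_k\le L$.

Fix $k<k_0$ and an integer $s$ in $\Omega_k=(t_{k+1}+w,t_k-w]$. Replace $b_s$ by an independent copy $b_s'$, and mark the resulting objects with a prime. Then
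\[
\|A_\theta V_{k+1}'\|\le e^{\theta t_{k+1}}+n^4e^{\theta s}\le2n^4e^{-3\lambda}e^{\theta t_k},
\]
so that $\|X_kV'_{k+1}\|\le e^{-\lambda}$. By Lemma~\ref{lem:proj}, $V'_{k+1}$ is within $e^{-\lambda}$ of a projection $V''\le V_k$ of rank $p'_{k+1}$. In particular, $p'_{k+1}\le p_k$. Moreover,
\[
|b_s'-b_s|\,e^{\theta s}\|QB_sV'_{k+1}\|=\|Q(A'_\theta-A_\theta)V'_{k+1}\|\le2e^{\theta(s-w)}.
\]
If $|b_s'-b_s|>c_0$, this gives $\|QB_sV''\|\le n^{-20}$, and hence $p'_{k+1}\le p_k-\nr(QB_sV_k)$. By \eqref{eq:c0}, that happens with probability at least $c_0$ given $b$. Since $p'_{k+1}$ and $p_{k+1}$ have the same law,
\[
\E p_{k+1}\le\E p_k-c_0\,\E\nr(QB_sV_k).
\]
Averaging over $s\in\Omega_k$ and using Lemma~\ref{lem:rank}, we get $\E p_{k+1}\le(1-c)\E p_k$. Thus $\Pp(p_{k_0}\ge1)\le L(1-c)^{k_0}$.

Finally, a $\theta$-null unit vector with $\|(1-\chi_J)v\|\le2\delta$ has $\|X_{k_0}v\|\le1$, which forces $p_{k_0}\ge1$.
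\end{proof}

The second resampling lemma bounds the number of null directions.

\begin{lemma}\label{lem:count}
With probability at least $1-Ce^{-c\log^2L}$, the following holds. If $A$ is $(\theta,2L)$-confined and $\Psi(A^{(3L)},\theta)\le\theta L^{2-2\gamma}$, then $A_\theta$ has at most $L^{1-3\gamma}$ singular values in $[0,e^\lambda]$.
\end{lemma}

\begin{proof}
Condition on $\{b_s\}_{s>6L}$ and assume the bound on the loss. For integers $s\le4L$, let $A^{[s]}=A-\sum_{1\le r\le s}b_rB_r$ and $\cF_s=\sigma(b_r:r>s)$. Let $P^s$ and $Q^s$ project onto the right and left singular vectors of $A^{[s]}_\theta$ with singular values at most $e^{\theta(s+w)}$. Let $p_s$ be their common rank. For $s\ge1$ put $\rho_s=\nr(Q^sB_sP^s)$. These objects are $\cF_s$-measurable.

We first note that $p_s\le CL$. This is clear if $N\le3L$. Otherwise, $\|A_\theta P^s\|\le e^{6\theta L}$, so that
\[
p_s\le2\tr Q_{3L}=2\langle|R|\rangle_{3L}\le CL
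\]
by \eqref{eq:D} and Lemma~\ref{lem:sea}.

\textbf{Step 1 (the sum of the $\rho_s$ is small).} Fix $1\le s\le4L$ and put $t=s-3w$. We have
\[
\|A^{[s]}_\theta P^t\|\le e^{\theta(s-2w)}+n^4e^{\theta s}\le e^{-\lambda}e^{\theta(s+w)}.
\]
By Lemma~\ref{lem:proj}, $P^t$ is within $e^{-\lambda}$ of a subprojection of $P^s$, and $p_t\le p_s$. The same holds for $Q^t$.

Now compare two values $b_s,b_s'$ with $|b_s-b_s'|>c_0$, all other variables being fixed. Then
\[
|b_s-b_s'|\,e^{\theta s}\|(Q^t)'B_sP^t\|=\|(Q^t)'(A_\theta^{[t]}-(A^{[t]}_\theta)')P^t\|\le2e^{\theta(s-2w)}.
\]
So $Q^sB_sP^s$ has norm at most $n^{-20}$ after compression to subspaces of codimensions $p_s-p'_t$ and $p_s-p_t$. It follows that
\[
\rho_s\le(p_s-p_t)+(p_s-p'_t).
\]
Thus the values of $b_s$ for which $p_s-p_t<\rho_s/2$ form a set of diameter at most $c_0$. By \eqref{eq:c0}, $\E[p_s-p_{s-3w}\mid\cF_s]\ge c_0\rho_s/2$. Telescoping gives, for every $s_0\le4L$,
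\[
\E\Big[\sum_{1\le s\le s_0}\rho_s\Bigm|\cF_{s_0}\Big]\le CwL.
\]
We now argue as in Khas'minskii's lemma. Expand the $j$-th power of $\sum_{s\le4L}\rho_s$ over ordered indices and condition successively. This gives $\E(\sum_s\rho_s)^j\le j!(CwL)^j$. Hence, with probability at least $1-2e^{-\log^2L}$,
\begin{equation}\label{eq:rho}
\sum_{s\le4L}\rho_s\le CwL\log^2L.
\end{equation}

\textbf{Step 2 (many null directions contradict \eqref{eq:rho}).} Let $P,Q$ project onto the right and left singular vectors of $A_\theta$ with singular values at most $e^\lambda$. Suppose that their rank $p$ exceeds $L^{1-3\gamma}$. By confinement, they are supported on $[2L]^2$ up to negligible errors. So (R3) gives
\[
\Big|\sum_{s\le4L}\tr(QB_s^\circ P\Phi_s^T)\Big|\ge p^2/2.
\]

For $1\le s\le4L$, we have $\|A_\theta^{[s]}P\|\le e^\lambda+n^4e^{\theta s}\le e^{-\lambda}e^{\theta(s+w)}$, and likewise for $Q$. By Lemma~\ref{lem:proj}, $QB_sP$ has at most $\rho_s$ singular values above $2n^{-20}$. By (R1), $B_s$ has at most $L^{2\gamma}$ heavy entries, and $\|B_s^\circ\|_2^2\le CL$. Thus there is a projection $W_s\le P$, of rank at least $p-\rho_s-L^{2\gamma}$, with $B_s^\circ W_s=B_sW_s$ and $\|QB_sW_s\|\le2n^{-20}$. Since $\|P-W_s\|_2^2\le\rho_s+L^{2\gamma}$,
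\[
|\tr(QB_s^\circ P\Phi_s^T)|\le C\sqrt{L(\rho_s+L^{2\gamma})}.
\]
Cauchy-Schwarz and \eqref{eq:rho} now yield $p^4\le CL^{4-1/50}\log^2L$. This contradicts $p^4>L^{4-12\gamma}$.
\end{proof}

\subsection{Reduction to a corner}\label{sec:corner}

We return to the $n\times n$ matrix of Assumption~\ref{ass:model}. For invertible $A$, put
\[
\cL(A)=\frac12\log\det(1+AA^*)-\log|\det A|\ge0.
\]
Our aim is to show that $\cL(A)=o(n)$. The next proposition needs no regularity of the input laws.

\begin{prop}\label{prop:corner}
There is a constant $m_0$ with the following property. For integers $m_0\le m\le n^{1/2}$, there is $\theta=\theta(n,m)\ge0$ such that, on $\cA$ and outside an event of probability $Ce^{-c\log^2m}+2n^{-3}$, the following holds. If $A$ is invertible and $\Gamma=\max_{i,j\le m}|(A_\theta^{-1})_{ji}|$, then
\begin{equation}\label{eq:corner}
\|A_\theta^{-1}\|\le n(1+\Gamma),\qquad\cL(A)\le2n^{49/50}+m\log(1+\Gamma).
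\end{equation}
\end{prop}

\begin{proof}
Truncate $b$ as in Section~\ref{sec:minors}. Put
\[
\Lambda=n^{49/50},\qquad L_k=\lfloor(4/5)^kn\rfloor,\qquad\theta_k=(k+1)n^{-9/10}+\Lambda L_k^{-2+2\gamma}.
\]
Let $k_*$ be the first index with $L_{k_*}\le m/2$. Taking the geometric mean of the two terms shows that, for $k<k_*$,
\begin{equation}\label{eq:theta}
\min\{\theta_k,\theta_{k+1}-\theta_k\}\ge cn^{1/25}L_k^{-1+\gamma}.
\end{equation}
Hence $\theta_kL_k^{49/50}\ge cn^{0.021}$, and $(L_k,\theta_k)$ satisfies Assumption~\ref{ass:scale}.

We work on the event where Lemma~\ref{lem:wegner} holds and where, for each $k<k_*$:
\begin{itemize}
\item the sequence $a$ is $L_k$-regular;
\item the conclusions of Lemmas~\ref{lem:far} and~\ref{lem:count}, with $(L_k,\theta_k)$, hold for $A^{(r)}$ and its adjoint, for all $r\le20L_k$.
\end{itemize}
The excluded probability is at most $C\sum_{k<k_*}L_ke^{-c\log^2L_k}\le Ce^{-c'\log^2m}$.

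Lemma~\ref{lem:wegner} with $\eta=n^{1/4}$ gives $\tr(1+A^{(r)}(A^{(r)})^*)^{-1}\le Cn^{7/8}$. By \eqref{eq:dPsi} and concavity,
\begin{equation}\label{eq:crude}
\partial_\theta\Psi(A^{(r)},\theta)\le Cn^{15/8}\quad\text{for all }r\text{ and }\theta.
\end{equation}

We claim that for $k\le k_*$ and $r\le20L_k$, the matrix $A^{(r)}$ is $(\theta_k,1.9L_k)$-confined, and
\begin{equation}\label{eq:ind}
\Psi(A^{(r)},\theta_k)\le C_1(k+1)n^{39/40}+C_1\Lambda\sum_{j<k}L_j^{-\gamma}.
\end{equation}
Here $C_1$ is a constant. The right side is at most $\Lambda$ once $m_0$ and $n$ are large. For $k=0$, confinement is trivial and \eqref{eq:ind} follows from \eqref{eq:crude}.

Assume the claim for some $k<k_*$. Write $L=L_k$ and $\tau=\theta_{k+1}-\theta_k$, and let $r\le20L_{k+1}$. Then $r+3L\le20L$. So the losses of $A^{(r+L)}$ and $A^{(r+3L)}$ at $\theta_k$ are at most $\Lambda\le\theta_kL^{2-2\gamma}$, and both resampling lemmas apply to $A^{(r)}$.

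\textbf{Confinement.} Lemma~\ref{lem:far} and the induction hypothesis show that every $\theta_k$-null vector $v$ of $A^{(r)}$ satisfies $\|\chi_{[1,1.1L]}v\|\ge\delta\|v\|$. Let $v'$ be $\theta_{k+1}$-null, and put $v=D_\tau v'$. Then $A^{(r)}_{\theta_k}v=D_\tau^{-1}A^{(r)}_{\theta_{k+1}}v'$ and $\|v\|\ge\|v'\|$, so $v$ is $\theta_k$-null. Therefore
\[
\|\chi_{(1.2L,\infty)}v'\|\le e^{-\tau(1.2L-1/2)}\|v\|\le\delta^{-1}e^{-\tau L/10}\|v'\|\le\delta\|v'\|,
\]
where the last step uses \eqref{eq:theta}. The adjoint is treated in the same way, and $1.2L\le1.9L_{k+1}$.

\textbf{Loss.} Let $P$ project onto the right singular vectors of $A^{(r)}_{\theta_k}$ with singular values at most $e^\lambda$. Then $P_0\le P+e^{-2\lambda}$. By Lemma~\ref{lem:count}, $P$ has rank at most $L^{1-3\gamma}$, and by confinement $\|\chi_{(2L,\infty)}P\|\le\delta$. The same applies to $Q_0$. So \eqref{eq:dPsi} gives $\partial_\theta\Psi(A^{(r)},\theta_k)\le CL^{2-3\gamma}$. We also have $\tau\le n^{-9/10}+C\Lambda L^{-2+2\gamma}$. By concavity and \eqref{eq:crude},
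\[
\Psi(A^{(r)},\theta_{k+1})-\Psi(A^{(r)},\theta_k)\le C\tau\min\{n^{15/8},L^{2-3\gamma}\}\le Cn^{39/40}+C\Lambda L^{-\gamma}.
\]
This completes the induction.

Take $\theta=\theta_{k_*}$. Then $A$ is $(\theta,m)$-confined and $\Psi(A,\theta)\le\Lambda$. In particular, $A_\theta$ has at most $m$ singular values in $[0,e^\lambda]$. Let $G_1$ be the part of $A_\theta^{-1}$ coming from them. We have $\|A_\theta^{-1}-G_1\|\le e^{-\lambda}$ and $\|G_1-\chi_{[m]}G_1\chi_{[m]}\|\le2\delta\|G_1\|$. Thus $\|A_\theta^{-1}\|\le2m\Gamma+1$, which gives the first inequality. Finally, by \eqref{eq:g},
\[
\cL(A)=\Psi(A,\theta)+\frac12\sum_j\log(1+\sigma_j(A_\theta)^{-2})\le\Lambda+m\log(1+\|A_\theta^{-1}\|)+1.\qedhere
\]
\end{proof}

It remains to bound $\Gamma$. For a random variable $\xi$, let $\varrho_\xi(r)=\sup_t\Pp(|\xi-t|\le r)$.

\begin{lemma}\label{lem:last}
Let $m_0\le m\le n^{1/2}$ and $\tau\ge\lambda$. The probability that $\cA$ holds, $A$ is invertible and $\cL(A)>2n^{49/50}+Cm^3\tau$ is at most
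\[
Ce^{-c\log^2m}+2n^{-3}+16m^2\big(\varrho_{b_1}(e^{-\tau})+\Pp(|a_0|\le e^{-\tau/2})\big).
\]
\end{lemma}

\begin{proof}
Put $G=A^{-1}$ and $\tau'=32m^{3/2}\tau$, and let $\theta$ be as in Proposition~\ref{prop:corner}. Let $\mathcal E_{ij}$ be the event that $A$ is invertible, that $|G_{ji}|\ge e^{2\tau}$, and that $(i,j)$ maximises
\[
|G_{ji}|\exp\big(-\theta(i+j-1)-\tau'\sqrt{i+j-1}\,\big)=|(A_\theta^{-1})_{ji}|e^{-\tau'\sqrt{i+j-1}}.
\]
Suppose that \eqref{eq:corner} holds. If $\log\Gamma\le\tau'\sqrt{2m}+2\tau$, then $\cL(A)\le2n^{49/50}+Cm^3\tau$. Otherwise, the maximum above is at least $\Gamma e^{-\tau'\sqrt{2m}}\ge e^{2\tau}$. As all entries of $A_\theta^{-1}$ are at most $2n\Gamma$ in modulus, a maximiser has $i+j-1\le4m$. So $\mathcal E_{ij}$ occurs for one of at most $16m^2$ pairs.

Fix such a pair and put $s=i+j-1$. Condition on all variables except $b_s$, and suppose that $\cA$ holds and $|a_{i-j}|>e^{-\tau/2}$. Let $b_s,b_s'$ be two values for which $\mathcal E_{ij}$ occurs. The resolvent identity reads
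\[
G_{ji}-G'_{ji}=(b_s'-b_s)\sum_dG_{j,i+d}\,a_{i-j+2d}\,G'_{j-d,i},
\]
where $|d|<s$. For $d\ne0$, maximality and the strict concavity of the square root give
\[
\frac{|G_{j,i+d}G'_{j-d,i}|}{|G_{ji}G'_{ji}|}\le e^{\tau'(\sqrt{s+d}+\sqrt{s-d}-2\sqrt s)}\le e^{-\tau'/(4s^{3/2})}\le e^{-\tau}.
\]
Dividing the identity by $G_{ji}G'_{ji}$, we find that
\[
|b_s-b_s'|\,(e^{-\tau/2}-2n^{3/2}e^{-\tau})\le2e^{-2\tau}.
\]
Thus $|b_s-b_s'|\le e^{-\tau}$, and the conditional probability of $\mathcal E_{ij}$ is at most $\varrho_{b_1}(e^{-\tau})$.
\end{proof}

\subsection{Toeplitz and Hankel}\label{sec:TH}

Let $\Pi$ be the permutation matrix that reverses the order of the coordinates. There are two ways to put $M_n-z\sqrt n$ in the form \eqref{eq:model}:
\begin{align}
A&=\Pi(M_n-z\sqrt n)\Pi,& a_\alpha&=x_{-\alpha},& b_s&=y_{2n+1-s};\label{eq:rep1}\\
A&=(M_n-z\sqrt n)\Pi,& a_\alpha&=y_{n+1+\alpha},& b_s&=x_{s-n}.\label{eq:rep2}
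\end{align}
So either input sequence can play the role of $b$. In both cases the singular values are unchanged, and by the strong law $\cA$ holds almost surely for all large $n$.

\begin{lemma}\label{lem:pot}
Let $E_n$ be random matrices independent of the inputs, with $\|E_n\|_2\le1$, and put $\tilde M_n=M_n+E_n$. For almost every $z$, almost surely, every $\tilde M_n-z\sqrt n$ is invertible and
\[
n^{-1}\log|\det(n^{-1/2}\tilde M_n-z)|+n^{-1}\cL(\tilde M_n-z\sqrt n)\to U(z).
\]
\end{lemma}

\begin{proof}
Invertibility follows from Fubini's theorem. The left side equals $n^{-1}\sum_k\log t_k$, where
\[
t_k^2=n^{-1}\big(1+\sigma_k(\tilde M_n-z\sqrt n)^2\big).
\]
By Proposition~\ref{prop:sv}, the empirical distribution of the $t_k$ converges to $\nu_z$ and has bounded second moment. Apply Lemma~\ref{lem:wegner} conditionally on $E_n$, together with the Borel-Cantelli lemma. For large $n$, the proportion of the $t_k$ below $\epsilon$ is at most $C\epsilon^{1/2}$ for all $\epsilon\ge n^{-1/4}$. Since $t_k\ge n^{-1/2}$, this proportion is at most $C\epsilon^{1/4}$ for all $\epsilon>0$. Hence the logarithm is uniformly integrable, and the limit is $\int\log t\,\nu_z(dt)=U(z)$.
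\end{proof}

In view of Proposition~\ref{prop:herm}, the circular law for $\tilde M_n$ therefore follows, in either mode of convergence, from
\begin{equation}\label{eq:goal}
n^{-1}\cL(\tilde M_n-z\sqrt n)\to0\quad\text{for almost every }z.
\end{equation}

\begin{theorem}\label{thm:prob}
Suppose that one of $x_0,y_0$ has no atoms, and that the other has no atom at $0$. Then the ESM of $n^{-1/2}M_n$ converges weakly in probability to $\mu_{\mathrm{circ}}$.
\end{theorem}

\begin{proof}
Choose between \eqref{eq:rep1} and \eqref{eq:rep2} so that $b_1$ has no atoms and $\Pp(a_0=0)=0$. Then $\varrho_{b_1}(r)\to0$ and $\Pp(|a_0|\le r)\to0$ as $r\to0$. Lemma~\ref{lem:last}, with $m$ fixed and $\tau=\lambda$, gives for every $\epsilon>0$
\[
\limsup_{n\to\infty}\Pp\big(\cL(M_n-z\sqrt n)>\epsilon n\big)\le Ce^{-c\log^2m}.
\]
Letting $m\to\infty$ proves \eqref{eq:goal} in probability.
\end{proof}

\subsection{Almost sure convergence}\label{sec:as}

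\begin{theorem}\label{thm:as}
Let $(\xi,\xi')$ be $(x_0,y_0)$ or $(y_0,x_0)$. Suppose that for some $K,\varepsilon>0$ and all $0<r<1/2$,
\[
\sup_t\Pp(|\xi-t|\le r)+\Pp(|\xi'|\le r)\le K|\log r|^{-1-\varepsilon}.
\]
Then the ESM of $n^{-1/2}M_n$ converges weakly almost surely to $\mu_{\mathrm{circ}}$.
\end{theorem}

\begin{proof}
Choose the representation in which $b_1$ has the law of $\xi$. Take $0<\beta<1/8$ so small that $(1-4\beta)(1+\varepsilon)-2\beta>1$. Apply Lemma~\ref{lem:last} with $m=\lfloor n^\beta\rfloor$ and $\tau=n^{1-4\beta}$. The exceptional probabilities are summable, and $m^3\tau\le n^{1-\beta}$. The Borel-Cantelli lemma gives \eqref{eq:goal} almost surely.
\end{proof}

\subsection{General input laws}\label{sec:laws}

\begin{theorem}\label{thm:gen}
Let $x_0,y_0$ have arbitrary real laws with zero mean and unit variance.
\begin{enumerate}
\item[(a)] Let $m_n\to\infty$ with $m_n\le n^{1/2}$. Let $E_n$ vanish outside the bottom right $m_n\times m_n$ corner. In that corner, let its entries be independent of one another and of the inputs, and uniform on $\{kn^{-10}:1\le k\le n^4\}$. Then $M_n+E_n$ obeys the circular law in probability. It does so almost surely if $m_n\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$.
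\item[(b)] If $n^{-1}\log\sigma_n(M_n-z\sqrt n)\to0$ in probability for almost every $z$, then $M_n$ obeys the circular law in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), use \eqref{eq:rep1} with $\Pi E_n\Pi$ absorbed into $S$. Apply Proposition~\ref{prop:corner} conditionally on $E_n$, with $m=m_n$. Note that $\Gamma\le\max_{i,j\le m}|(A^{-1})_{ji}|$.

Fix $i,j\le m$ and all entries of $A$ other than $A_{ij}$. By Cramer's rule, either $(A^{-1})_{ji}$ vanishes whenever it is defined, or its reciprocal is $A_{ij}$ plus a constant. So $|(A^{-1})_{ji}|\ge n^{11}$ for at most one of the $n^4$ values of the corresponding entry of $E_n$. Hence $\Gamma\le n^{11}$ outside an event of probability $n^{-3}$.

By \eqref{eq:corner}, we get $\cL(A)\le3n^{49/50}$ on $\cA$, outside an event of probability $Ce^{-c\log^2m_n}+3n^{-3}$. This proves \eqref{eq:goal} in both cases.

For (b), use \eqref{eq:corner} with $\Gamma\le1/\sigma_n(M_n-z\sqrt n)$. Let $n\to\infty$ and then $m\to\infty$.
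\end{proof}

\begin{remark}
Take Rademacher inputs and $m_n=\lfloor n^{1/3}\rfloor$ in part (a). The resulting matrix uses $(4+o(1))n$ bits of randomness, differs from $M_n$ in $o(n)$ entries by at most $n^{-6}$ each, and obeys the circular law almost surely. Our argument does not allow us to remove $E_n$, since the bound of Lemma~\ref{lem:last} does not tend to zero when $b_1$ has an atom.
\end{remark}

\end{document}
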